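\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}

\begin{document}

\title[Permutations avoiding a decreasing pattern of any length]
{Permutations avoiding a decreasing pattern of any length and random matrices}
\author{Claude}
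\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A05, 60B20, 60C05}

\begin{abstract}
Let $\lambda$ be the Robinson--Schensted shape of a uniformly random
permutation of size $n$ with no decreasing subsequence longer than $d$.
\'Sniady proved that for fixed $d$ the rescaled rows of $\lambda$ converge to
the eigenvalues of a traceless $d\times d$ GUE matrix. We remove the assumption
that $d$ is fixed. With an explicit centering and scaling, the longest rows are
approximated by the largest eigenvalues uniformly over all $d\geq2$. In
particular, the longest increasing subsequence has Tracy--Widom fluctuations
whenever $d\to\infty$, at any speed. For the whole diagram we prove an
approximation in total variation with error $O(d^2/\sqrt n)$, and we show that
it holds if and only if $d=o(n^{1/4})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
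Choose uniformly a permutation in $S_n$ which avoids the pattern
$(d+1,d,\dots,1)$, and let $\lambda=(\lambda_1,\dots,\lambda_d)$ be its
Robinson--Schensted shape. The law $\PP_{n,d}$ of $\lambda$ gives to each Young
diagram with $n$ boxes and at most $d$ rows a probability proportional to
$(\dim\lambda)^2$, where $\dim\lambda$ counts the standard tableaux of shape
$\lambda$. By Schensted's theorem, $\lambda_1$ is the maximal length of an
increasing subsequence.

\begin{problem}
\label{problem}
How do the rows of $\lambda$ fluctuate when $n\to\infty$ and $d=d(n)$ is an
arbitrary sequence? For which sequences are they described by a random matrix?
\end{problem}

\subsection{Case of fixed $d$}
Write $\Delta(x)=\prod_{i<j}(x_i-x_j)$. Throughout, $x_1\geq\dots\geq x_d$ are
the eigenvalues of a traceless GUE matrix. Their density on the hyperplane
$\sum x_i=0$ is proportional to $\Delta(x)^2e^{-|x|^2/2}$. \'Sniady
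\cite{Sni07} proved that
\begin{equation}
\label{eq:sniady}
\Big(\sqrt{\tfrac{2d}{n}}\,\big(\lambda_i-\tfrac nd\big)\Big)_{1\leq i\leq d}
\longrightarrow (x_i)_{1\leq i\leq d}
\qquad\text{in distribution, for fixed $d$.}
\end{equation}
The case $d=2$ is due to Deutsch, Hildebrand and Wilf \cite{DHW03}, and the
same density underlies Regev's asymptotic enumeration of these permutations
\cite{Reg81}. Later Matsumoto \cite{Mat08} extended \eqref{eq:sniady} to Jack
measures, and Hoffman, Rizzolo and Slivken \cite{HRS19} found the scaling limit
of the permutation itself. In all these works $d$ is fixed.

\subsection{Case $d=\infty$}
Without the restriction on the rows we obtain the Plancherel measure. The
variables $n^{-1/6}(\lambda_i-2\sqrt n)$ then converge jointly to the largest
points of the \emph{Airy process}, the determinantal point process with kernel
$K_{\Ai}(\xi,\xi')=\int_0^\infty\Ai(\xi+y)\Ai(\xi'+y)\,dy$; see
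\cite{BDJ99,Oko00,BOO00,Joh01}. Its largest point has the Tracy--Widom
distribution $F_2$ \cite{TW94}. The variables $d^{1/6}(x_i-2\sqrt d)$ have the
same limit as $d\to\infty$: this is classical for the GUE, and removing the
trace shifts the spectrum by a quantity of order $d^{-1/2}$.

This settles Problem \ref{problem} for the longest rows when
$(d-2\sqrt n)/n^{1/6}\to+\infty$, since the restriction then holds with
probability tending to one. For $d\sim\gamma\sqrt n$ with $\gamma<2$, however,
we condition on an event whose probability is exponentially small in $n$, and
even the limit shape changes \cite{LS77,DZ99}.

\subsection{The main result: all values of $d$}
Set
\begin{equation}
\label{eq:t}
D=\min(d,2\sqrt n),\qquad t=\frac{2n}{D}+\frac D2,
\end{equation}
\begin{equation}
\label{eq:musigma}
\mu=\frac nD-\frac D4+\sqrt{2n+\frac{D^2}{2}},\qquad
\sigma=\frac12\Big(\frac tD\Big)^{1/6}\big(\sqrt t+\sqrt D\big)^{2/3}.
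\end{equation}
To compare all rows with all eigenvalues we must round the latter. For
$y\in\R^d$ with $\sum y_i=n$, let $[y]\in\Z^d$ be the vector with partial sums
$\lfloor y_1+\dots+y_j\rfloor$. Its coordinates add up to $n$, and
$|[y]_i-y_i|<1$. Put
\[
\widehat\lambda=\Big[\Big(\tfrac nd+\sqrt{\tfrac{n}{2d}}\;x_i\Big)_{1\leq i\leq d}\Big].
\]

\begin{theorem}[Main theorem]
\label{theo:main}
Let $\lambda$ have the law $\PP_{n,d}$, where $d\geq 2$.

\textup{(a)} Fix $r\geq1$. As $n\to\infty$,
\[
\PP\Big(\frac{\lambda_i-\mu}{\sigma}\leq s_i\text{ for }i\leq r\Big)-
\PP\Big(d^{1/6}(x_i-2\sqrt d)\leq s_i\text{ for }i\leq r\Big)\longrightarrow0
\]
uniformly over all $d\geq\max(r,2)$ and all $s_1,\dots,s_r\in\R$.

\textup{(b)} The total variation distance between the laws of $\lambda$ and
$\widehat\lambda$ is at most $Cd^2/\sqrt n$, where $C$ is an absolute constant.
For $d=d(n)$, this distance tends to $0$ if and only if $d^4/n\to0$, and it
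tends to $1$ if $d^4/n\to\infty$.
\end{theorem}

The proof occupies Section \ref{sec:proof}. The case $r=1$ of part (a) gives
the following.

\begin{corollary}
Let $d=d(n)\to\infty$, and let $\lambda_1$ be the length of the longest
increasing subsequence of a uniformly random permutation in $S_n$ avoiding
$(d+1,d,\dots,1)$. Then $(\lambda_1-\mu)/\sigma$ converges in distribution to
$F_2$.
\end{corollary}

We know of no earlier proof of this for $d\to\infty$ with
$d\leq(2-\varepsilon)\sqrt n$, but there are several neighboring results.
Johansson \cite{Joh01} obtained Tracy--Widom fluctuations for random words in a
growing alphabet; that measure is different and is governed by the classical
Charlier polynomials. Edge universality for general discrete ensembles is
proved in \cite{BKMM07,GH19}. There the number of particles is comparable to
the length of the interval they occupy, and the sum of their positions is not
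fixed. The recent papers \cite{Xia26,Li26} concern the distribution of the
statistic on which we condition, and prove its log-concavity.

\subsection{The extreme cases revisited}
For $d=o(\sqrt n)$ we have
\begin{equation}
\label{eq:smalld}
\mu=\frac nd+\sqrt{2n}-\frac d4+o(d),\qquad
\sigma\sim\sqrt{\frac{n}{2d}}\;d^{-1/6}.
\end{equation}
Hence (a) with $r=d$ fixed is \eqref{eq:sniady}, and (b) adds a rate of
convergence to it. The term $-d/4$ cannot be seen in \eqref{eq:sniady}; it
reaches the size of the fluctuations when $d$ is of order $n^{3/10}$. For
$d\geq2\sqrt n$ we have $\mu=2\sqrt n$ and $\sigma=n^{1/6}$, so (a) also
contains the theorem on the Plancherel measure, which our proof does not use.

\subsection{Idea of the proof}
We first randomize $n$. The rows then form an orthogonal polynomial ensemble
whose recurrence coefficients are known to satisfy the discrete Painlev\'e II
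equation \cite{PS90,VA05}. The relevant solution has been analyzed by
Riemann--Hilbert methods, regime by regime \cite{BDJ99,Xia26}. We need only a
rough estimate, but one valid in all regimes at once, and we get it from a
maximum principle. It implies that the Jacobi matrix converges to the Airy
operator. The idea of deducing edge behavior from the recurrence appears in
\cite{PS03}, and that of deducing limits of kernels from limits of difference
operators in \cite{BO07}.

Next we condition on the number of boxes. The usual de-Poissonization relies on
monotonicity in $n$, which we do not have for $\PP_{n,d}$. We use Fourier
inversion instead. The key point is Lemma \ref{lem:char}, in which a commutator
identity yields decay of the characteristic function of the size, even in the
presence of a multiplicative statistic. This covers $d\geq n^{1/5}$. Smaller
$d$ are covered by part (b), which comes from a direct comparison of densities.
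The obstruction at $d\asymp n^{1/4}$ is a cubic statistic: it is symmetrically
distributed for the matrix but not for the diagram.

\subsection{Final remarks}
\'Sniady asked in \cite{Sni07} how the appearance of the GUE for finite $d$ is
related to its appearance for $d=\infty$. Part (a) gives an answer at the level
of distributions, since both are instances of one uniform approximation. We do
not obtain a rate of convergence in (a), and we do not treat the shortest rows
outside the range of part (b).

\section{Proof of the main result}
\label{sec:proof}

The letters $c,C$ denote positive constants which may change from line to line.
They and the implied constants are independent of $n$, $d$, $t$ and of running
indices. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\subsection{Poissonization}
Put $h_i=\lambda_i+d-i$, so that $\sum h_i=|\lambda|+\binom d2$ and, by the
Frobenius formula, $\dim\lambda=|\lambda|!\,\Delta(h)/\prod h_i!$. For now
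$t>0$ is a free parameter, and $\theta=t/2$. On diagrams with at most $d$ rows
consider the probability measure
\[
\Q_t(\lambda)=\frac{\theta^{2|\lambda|}}{Z(t)}\,\frac{\Delta(h)^2}{\prod_i h_i!^2},
\]
with expectation $\E_t$. Conditioned on $|\lambda|=n$ it becomes $\PP_{n,d}$.

Identify $\ell^2(\Z_{\geq0})$ with the Hardy space of the unit circle via
Taylor coefficients. Let $J=z\frac{d}{dz}$ be the self-adjoint operator of
multiplication by $h\in\Z_{\geq0}$, and let $S$ be the isometry of
multiplication by $z$. Let $\Phi_k$ be the monic orthogonal polynomials on the
circle for the weight $|e^{\theta z}|^2$; they have real coefficients. The
vectors $\psi_k=\Phi_ke^{\theta z}/\|\Phi_ke^{\theta z}\|$ form an orthonormal
basis. The $h$-th coefficient of $z^je^{\theta z}$ is
$\theta^{h-j}h(h-1)\cdots(h-j+1)/h!$. Therefore $\psi_k(h)=p_k(h)\theta^h/h!$,
where $p_k$ are the orthonormal polynomials for the weight $\theta^{2h}/h!^2$,
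and
\[
J\psi_k=a_{k+1}\psi_{k+1}+b_k\psi_k+a_k\psi_{k-1},\qquad a_0=0,\quad a_1,a_2,\ldots>0.
\]
Let $P$ be the orthogonal projection onto the span of
$\psi_0,\dots,\psi_{d-1}$. The Cauchy--Binet formula gives, for bounded
$\varphi$,
\begin{equation}
\label{eq:det}
\E_t\prod_i\varphi(h_i)=\det\big(P\varphi(J)P\big),
\end{equation}
with the determinant taken on the range of $P$. Thus $\{h_i\}$ is a
determinantal process with kernel $P(h,h')$. In the same way $Z(t)$ is the Gram
determinant of $(z^je^{\theta z})_{j<d}$. This is Gessel's identity
\cite{Ges90}, which we use in its integral form
\begin{equation}
\label{eq:gessel}
Z(t)=\frac{1}{d!\,(2\pi)^d}\int_{[-\pi,\pi]^d}
|\Delta(e^{\ii\phi_1},\dots,e^{\ii\phi_d})|^2\,e^{t\sum\cos\phi_j}\,d\phi .
\end{equation}
Since $(J-\theta S)z^je^{\theta z}=jz^je^{\theta z}$, we also have
\begin{equation}
\label{eq:meanvar}
\begin{gathered}
\E_t|\lambda|=\sum_{k<d}(b_k-k)=\theta\Tr PS,\\
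\Var_t|\lambda|=\|(1-P)JP\|_2^2=\theta^2\|(1-P)SP\|_2^2=a_d^2.
\end{gathered}
\end{equation}

The identities in the next lemma are known \cite{PS90}, \cite[\S4.2]{VA05}. We
recall the short derivation because the signs matter.

\begin{lemma}
Let $v_k=(-1)^k\sqrt t\,\Phi_k(0)$. Then $v_0=\sqrt t$, $0<v_k\leq\sqrt t$, and
\begin{gather}
a_k^2=\tfrac t4(t-v_k^2),\qquad b_k=k+\tfrac12v_kv_{k+1},\label{eq:ab}\\
(t-v_k^2)(v_{k+1}+v_{k-1})=2kv_k\qquad(k\geq1).\label{eq:dP}
\end{gather}
\end{lemma}

\begin{proof}
The zeros of $p_k$ are positive, so $\psi_k(0)$, and with it $\Phi_k(0)$, has
the sign $(-1)^k$. Szeg\H{o}'s recursion states that
$\Phi_{k+1}(z)=z\Phi_k(z)+\Phi_{k+1}(0)z^k\Phi_k(1/z)$, and that the ratio of
the squared norms of $\Phi_{k}$ and $\Phi_{k-1}$ is $1-\Phi_k(0)^2$. Comparing
leading coefficients in the recurrence for $J\psi_{k-1}$ gives
$a_k^2=\theta^2(1-\Phi_k(0)^2)$. The recurrence therefore reads
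\[
z\Phi_k'+\theta z\Phi_k=\theta\Phi_{k+1}+b_k\Phi_k+\theta(1-\Phi_k(0)^2)\Phi_{k-1}.
\]
The coefficient of $z^k$ gives $b_k=k-\theta\Phi_k(0)\Phi_{k+1}(0)$, and then
the value at $z=0$ gives \eqref{eq:dP}.
\end{proof}

\subsection{Estimates of the recurrence coefficients}

\begin{lemma}
\label{lem:v}
For $t$ larger than an absolute constant, all $k\geq0$ and $m=t-k$,
\begin{gather}
|v_k^2-m_+|\leq\frac{Ct^{2/3}}{|m|+t^{1/3}},\qquad |v_{k+1}-v_k|\leq C,\label{eq:v}\\
v_k^2\geq m-C/t\qquad\text{if }k\leq t/2.\label{eq:vlow}
\end{gather}
\end{lemma}

\begin{proof}
Call a nonnegative sequence a \emph{subsolution} if its zeroth term is at most
$\sqrt t$ and it satisfies \eqref{eq:dP} with $\geq$ in place of equality. A
\emph{supersolution} satisfies the two reverse inequalities. If $f$ is a
subsolution, $g$ is a positive supersolution and $f_k/g_k\to0$, then $f\leq g$.
Indeed, otherwise $\kappa=\max_k f_k/g_k>1$ is attained at some $k\geq1$. There
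$t-f_k^2>0$, and
\[
2kf_k\leq\kappa(t-f_k^2)(g_{k+1}+g_{k-1})<\kappa(t-g_k^2)(g_{k+1}+g_{k-1})\leq2kf_k,
\]
a contradiction. Let $A=Kt^{1/3}$, where $K$ is a large absolute constant. The
constants $C_1,C_2$ below do not depend on $K$.

\emph{Upper barrier.} Put $R=\sqrt{m^2+A^2}$ and $g(m)=\sqrt{(R+m)/2}$. Then
$g'/g=1/(2R)$ and $|g''|\leq g/R^2$, so
$g(m+1)+g(m-1)\leq2g(m)(1+C_1/R^2)$. Moreover
\[
t-g(m)^2=k-\frac{R-m}{2}\leq k-\frac{A^2}{4R}.
\]
Hence $k\mapsto g(t-k)$ is a supersolution provided $A^2R\geq4C_1k$. This holds
for large $K$, because $A^2R\geq\max(K^3t,K^2|m|)$ and $k\leq t+|m|$. As
$k\to\infty$ the barrier is of order $k^{-1/2}$, while $v_k\leq t^{3/2}/k$ by
\eqref{eq:dP}. We conclude that $v_k^2\leq g(m)^2\leq m_++A^2/(2R)$.

\emph{Lower barrier.} Put $f(m)=\sqrt A\,\chi(m/A)$, where
$\chi(s)=\sqrt s\,(1-s^{-3})^2$ for $s\geq1$ and $\chi(s)=0$ otherwise. For
some $\varepsilon>0$ the function $\chi$ is convex on
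$(-\infty,1+3\varepsilon]$. On $[1+\varepsilon,\infty)$ we have
$\chi(s)\geq c\sqrt s$ and $\chi''(s)=O(s^{-3/2})$. So, once
$A\geq1/\varepsilon$, for all $m>A$
\[
f(m+1)+f(m-1)\geq2f(m)\Big(1-\frac{C_2}{m^2}\Big),\qquad
k+\frac{A^3}{m^2}\leq t-f(m)^2\leq t.
\]
Thus $k\mapsto f(t-k)$ is a finitely supported subsolution if $K^3\geq C_2$,
and $v_k^2\geq m-4A^3/m^2$ for $m\geq A$. This proves \eqref{eq:vlow}. Together
with the upper barrier, and with $v_k^2\geq0$ for $m<A$, it proves the first
bound in \eqref{eq:v}.

\emph{Increments.} If $|m|\geq t^{2/3}-1$, then $v_k=\sqrt{m_+}+O(1)$. This
gives the second bound in \eqref{eq:v} for $|m|\geq t^{2/3}$. If
$|m|\leq2t^{2/3}$, the first bound gives $v_k=O(t^{1/3})$ and
$v_k(v_k^2-m)=O(t^{2/3})$; for $m<0$ use $v_k=O(t^{1/3}R^{-1/2})$ and
$v_k^2-m=O(R)$. By \eqref{eq:dP}, in this range
\[
v_{k+1}-2v_k+v_{k-1}=\frac{2v_k(v_k^2-m)}{t-v_k^2}=O(t^{-1/3}).
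\]
For $|m|\leq t^{2/3}$ and $j=\lceil t^{1/3}\rceil$ it follows that
$v_{k+1}-v_k=(v_{k+j}-v_k)/j+O(1)=O(1)$.
\end{proof}

The position of the edge is described by the concave function
\[
\omega(s)=\tfrac12(\sqrt t+\sqrt s)^2\quad(0\leq s\leq t),\qquad
\omega(s)=s+t\quad(s\geq t),
\]
which is $C^1$ on $(0,\infty)$. For an arbitrary pair $(t,d)$ define
\[
D=\min(d,t),\qquad\alpha=\tfrac12\sqrt{tD},\qquad
L=\Big(\frac{\alpha}{\omega'(d)}\Big)^{1/3},\qquad
\sigma=L\omega'(d)=\frac{\alpha}{L^2}.
\]
Here $\omega'(d)=\frac12(1+\sqrt{t/D})$, so $D/2\leq L^3\leq D$. If $t$ is
given by \eqref{eq:t}, then $D$ and $\sigma$ agree with \eqref{eq:t} and
\eqref{eq:musigma}, and
\begin{equation}
\label{eq:match}
\omega(d)=\mu+d,\qquad \tfrac12Dt-\tfrac14D^2=n,\qquad n/2\leq\alpha^2\leq n.
\end{equation}
Finally, put
\[
y_k=\frac{k-d}{L},\qquad W_k=b_k+a_k+a_{k+1},\qquad V_k=\frac{W_k-\omega(d)}{\sigma}.
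\]

\begin{lemma}
\label{lem:coeff}
Fix $M>0$. For $D$ large enough, with constants depending on $M$,
\begin{align}
a_k/\sigma&=L^2+O(1),& V_k&=y_k+O(1/L)&&\text{if }|y_k|\leq M,\label{eq:local}\\
a_k/\sigma&\leq2L^2,& V_k&\leq y_k+1&&\text{if }y_k\leq M.\label{eq:global}
\end{align}
If moreover $d\leq n$ and $t$ is given by \eqref{eq:t}, then
$\E_t|\lambda|=n+O(D)$.
\end{lemma}

\begin{proof}
Let $m=t-k$ and $\delta_k=|v_k^2-m_+|$. By \eqref{eq:v}, $\delta_k=O(1)$ for
$k\leq t/2$, and $\delta_k=O(t^{1/3})$ always. So
$4a_k^2/t=\min(k,t)+O(1+\min(k,t)^{1/3})$, which gives both claims about $a_k$.

With $F(s)=s/4+\frac12\sqrt{t(t-s)}$ we have
\[
W_k=k+F(v_k^2)+F(v_{k+1}^2)-\tfrac14(v_{k+1}-v_k)^2,\qquad\omega(k)=k+2F(m_+).
\]
The difference $F(v_k^2)-F(m_+)$ vanishes for $k=0$ and is $O(\sqrt{t/k})$ for
$1\leq k\leq t/2$. For $k>t/2$ both arguments are at most $2t/3$ and are
$O(|m|+t^{1/3})$. Since $F'(s)=O(s/t)$ on $[0,2t/3]$, the difference is then
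$O(1)$ by \eqref{eq:v}. As $\omega'(s)\asymp1+\sqrt{t/s}$, we obtain
\[
W_k=\omega(k)+O(\omega'(k+1))\qquad(k\geq0).
\]
This gives \eqref{eq:local}, because $\omega'(s)/\omega'(d)=1+O(L/d)$ for
$|s-d|\leq ML+1$. Next, $\sqrt s\,\omega'(s)$ is increasing, so
$\omega(k+B)-\omega(k)\geq\sqrt B\,\omega'(k+1)$ for $B\geq1$. For a large
absolute constant $B$, concavity now yields
$W_k\leq\omega(k+B)\leq\omega(d)+\omega'(d)(k+B-d)$. This gives
\eqref{eq:global}.

For the mean, write $2v_kv_{k+1}=v_k^2+v_{k+1}^2-(v_{k+1}-v_k)^2$. The last
square is $O(1)$, and for $k>t$ it is at most $\delta_k+\delta_{k+1}$. By
\eqref{eq:meanvar} and \eqref{eq:ab},
\[
\E_t|\lambda|=\frac12\int_0^d(t-s)_+\,ds+O\Big(D+\sum_{k\leq d}\delta_k\Big).
\]
The main term is $n$ by \eqref{eq:match}. The sum is $O(D)$ if $d\leq t/2$.
Otherwise $D\asymp t\asymp\sqrt n$, and the sum is $O(t^{2/3}\log n)=O(D)$.
\end{proof}

\subsection{The edge of the Poissonized measure}
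Put $\xi(h)=(h-\omega(d))/\sigma$ and $N(s)=\#\{i:\xi(h_i)>s\}$.

\begin{lemma}
\label{lem:edge}
Let $(t,d)$ vary so that $D\to\infty$. Under $\Q_t$, the points
$\xi(h_1),\dots,\xi(h_r)$ converge jointly in distribution to the $r$ largest
points of the Airy process, for each $r$. Moreover $\E_tN(s)=O(1)$ for each
fixed $s$.
\end{lemma}

\begin{proof}
Let $H=\xi(J)$. For $f=\sum f_k\psi_k$ in its domain,
\begin{equation}
\label{eq:H}
(Hf)_k=G_{k+1}-G_k+V_kf_k,\qquad G_k=\frac{a_k}{\sigma}(f_k-f_{k-1}),\quad G_0=0.
\end{equation}
Embed our Hilbert space in $L^2(\R)$ by
$\psi_k\mapsto\sqrt L\,\mathbf 1_{[y_k,y_{k+1})}$, and extend $H$ by zero on
the orthogonal complement. Fix a continuous, compactly supported
$g\colon\R\to[0,1]$. Let $\cK(y,y')=L\langle\psi_k,g(H)\psi_l\rangle$ on
$[y_k,y_{k+1})\times[y_l,y_{l+1})$, and $\cK=0$ elsewhere. By \eqref{eq:det},
\begin{equation}
\label{eq:fredholm}
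\E_t\prod_i\big(1-g(\xi(h_i))\big)=\det(1-\cK)_{L^2(-\infty,0)}.
\end{equation}

\emph{Step 1: weak convergence of $\cK$.} The operator
$\cA=\frac{d^2}{dy^2}+y$ is essentially self-adjoint on $C_c^\infty(\R)$
\cite[\S X.5]{RS}, and is diagonalized by the unitary Airy transform, with
generalized eigenfunctions $y\mapsto\Ai(\xi-y)$. For $\phi\in C_c^\infty(\R)$
take $f_k=L^{-1/2}\phi(y_k)$. By \eqref{eq:local} and \eqref{eq:H}, $f\to\phi$
and $Hf\to\cA\phi$ in $L^2(\R)$. Hence $(H\pm\ii)^{-1}(\cA\pm\ii)\phi\to\phi$,
so $H\to\cA$ in the strong resolvent sense, and $g(H)\to g(\cA)$ strongly
\cite[Theorem VIII.20]{RS}. The projection onto the embedded space tends
strongly to $1$. Therefore $\cK$, tested against products of $L^2$ functions,
converges to
\[
\cK_\infty(y,y')=\int g(\xi)\Ai(\xi-y)\Ai(\xi-y')\,d\xi.
\]

\emph{Step 2: locally uniform convergence.} Let $f$ be real with
$\|f\|^2+\|Hf\|^2\leq1$, and consider a window $|y_k|\leq M$ with $M\geq1$
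fixed. By \eqref{eq:H} and the Cauchy--Schwarz inequality, the oscillation of
$G_k$ in the window is $O(\sqrt L)$. Each of the ranges $y_k\in[-1,-\frac12]$
and $y_k\in[\frac12,1]$ contains an index with $f_k=O(L^{-1/2})$. The average
increment of $f$ between these two indices is $O(L^{-3/2})$, so
$\min G_k\leq C\sqrt L$ and $\max G_k\geq-C\sqrt L$. Hence throughout the
window $G_k=O(\sqrt L)$, $f_k-f_{k-1}=O(L^{-3/2})$ and $f_k=O(L^{-1/2})$. By
duality,
\begin{equation}
\label{eq:dual}
\sum_h\frac{\psi_k(h)^2}{1+\xi(h)^2}=O(L^{-1}),\qquad
\sum_h\frac{(\psi_k(h)-\psi_{k-1}(h))^2}{1+\xi(h)^2}=O(L^{-3})
\end{equation}
for bounded $y_k$. Thus, on compact sets, $\cK$ is bounded and changes by
$O(1/L)$ between adjacent cells. With Step 1 this gives $\cK\to\cK_\infty$
locally uniformly.

\emph{Step 3: tails.} Fix $h$ and write $\xi=\xi(h)$. The numbers
$f_k=\psi_k(h)$ are the coordinates of an eigenvector of $H$, so
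$G_{j+1}=\sum_{i\leq j}(\xi-V_i)f_i$; also $f_0>0$. Let $\ell=\lceil L\rceil$
and $\kappa>0$. We claim that
\begin{equation}
\label{eq:growth}
f_{k+2\ell}\geq(1+\kappa/2)f_k>0\qquad\text{if }y_{k+2\ell}\leq\min(10,\xi-1-\kappa).
\end{equation}
Indeed, $\xi-V_j\geq\kappa$ for $j\leq k+2\ell$ by \eqref{eq:global}. By
induction $f_j$ is positive and increasing in this range. For
$k+\ell<j\leq k+2\ell$ we get $G_j\geq\kappa\ell f_k$, hence
$f_j-f_{j-1}\geq\kappa\ell f_k/(2L^2)$. Summing over $j$ proves the claim.

Fix $s\leq0$, and let $k<d$ and $\xi\geq s$. Apply \eqref{eq:growth} with
$\kappa=1$ repeatedly, as long as the new index $j$ has $y_j\leq s-2$. We reach
an index $k'$, independent of $h$ and possibly equal to $k$, with
$y_{k'}\in[s-5,0]$ and $\psi_k(h)^2\leq C_se^{cy_k}\psi_{k'}(h)^2$. If
$\xi\geq20$, two further steps with $\kappa=\xi/2$ give
$\psi_{k'}(h)^2\leq(4/\xi)^4\psi_{k'+4\ell}(h)^2$. By \eqref{eq:dual}, for
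$k<d$ and $s'\geq20$,
\[
L\sum_{\xi(h)\geq s}\psi_k(h)^2\leq C_se^{cy_k},\qquad
L\sum_{\xi(h)\geq s'}\psi_k(h)^2\leq\frac{Ce^{cy_k}}{(s')^2}.
\]
Summing over $k<d$ gives $\E_tN(s)=O(1)$ and $\E_tN(s')\leq C/(s')^2$.

The first bound also gives $\cK(y,y)\leq Ce^{cy}$ for $y<0$. Since $\cK$ is
positive semidefinite, Hadamard's inequality and dominated convergence apply to
the Fredholm series of \eqref{eq:fredholm}. Its limit is
\[
\det(1-\cK_\infty)_{L^2(-\infty,0)}=\det(1-\sqrt g\,K_{\Ai}\sqrt g)_{L^2(\R)}.
\]
So $\{\xi(h_i)\}$ converges to the Airy process on compact sets. The bound on
$\E_tN(s')$ excludes points escaping to $+\infty$. Hence the counts $N(s)$
converge jointly in distribution, and so do the largest points.
\end{proof}

\subsection{Conditioning on the number of boxes}
In this subsection $n$ is large, $n^{1/5}\leq d\leq n$, and $t$ is given by
\eqref{eq:t}. For $\varphi\colon\Z_{\geq0}\to\mathbb C$ with $|\varphi|\leq1$
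put
\[
\cE(\varphi)=d-\|P\varphi(J)P\|_2^2
=\sum_{h,h'}P(h,h')^2\big(1-\re\varphi(h)\overline{\varphi(h')}\big).
\]
The second expression shows that, for $0\leq\varphi\leq1$ and for real $f$,
\begin{equation}
\label{eq:energy}
\cE(\varphi)\leq2\,\E_t\sum_i(1-\varphi(h_i)),\qquad
\cE(e^{\ii f})\leq\Var_t\sum_if(h_i).
\end{equation}

\begin{lemma}
\label{lem:char}
For $|\varphi|\leq1$ and $|s|\leq\pi$,
\[
\Big|\E_t\Big[e^{\ii s|\lambda|}\prod_i\varphi(h_i)\Big]\Big|
\leq C\exp\Big(\tfrac12\cE(\varphi)-c\min(D,|s|\sqrt n)\Big).
\]
\end{lemma}

\begin{proof}
We may assume $s\neq0$. Let $e_s(h)=e^{\ii sh}$. Apply the inequality
$a\leq e^{a-1}$ to the squared singular values in \eqref{eq:det}. It shows that
the left-hand side is at most $\exp(-\frac12\cE(e_s\varphi))$. For complex
numbers with $|a|=1$ and $|w|\leq1$,
\[
2(1-\re a)=|1-a|^2\leq2|1-aw|^2+2|1-w|^2\leq4(1-\re aw)+4(1-\re w).
\]
Hence $\cE(e_s\varphi)\geq\frac12\cE(e_s)-\cE(\varphi)$, and it remains to
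prove that
\begin{equation}
\label{eq:goal}
\cE(e_s)+1\geq c\min(D,|s|\sqrt n).
\end{equation}

For bounded operators $X,X'$ we have
\[
\Tr P[X,X']=\Tr PX(1-P)X'P-\Tr PX'(1-P)XP,
\]
so $|\Tr P[X,X']|\leq\|[P,X]\|_2\|[P,X']\|_2$. Take $X=U=e^{\ii sJ}$ and
$X'=S^qU^*$, where $q\geq1$ is an integer. Then
$[X,X']=(e^{\ii qs}-1)S^q$ and $\|[P,U]\|_2^2=2\cE(e_s)$. Also
$\|PS(1-P)\|_2^2\leq d-\|PSP\|_2^2=\|(1-P)SP\|_2^2$, so
$\|[P,S]\|_2\leq\sqrt2\,a_d/\theta\leq C\sqrt{D/t}$ by \eqref{eq:meanvar} and
\eqref{eq:local}. The Leibniz rule for $[P,X']$ now gives
\begin{equation}
\label{eq:comm}
|e^{\ii qs}-1|\,|\Tr PS^q|\leq C\big(\cE(e_s)+q^2D/t\big).
\end{equation}

By \eqref{eq:meanvar}, \eqref{eq:match} and Lemma \ref{lem:coeff},
$\Tr PS=D-D^2/(2t)+O(D/t)\geq D/3$. As $S$ is an isometry,
\[
d-\Tr PS^q=\tfrac12\|(1-S^q)P\|_2^2\leq\tfrac12q^2\|(1-S)P\|_2^2=q^2(d-\Tr PS).
\]
Let $q_0=\max(1,\lfloor\varepsilon\sqrt{t/D}\rfloor)$ for a small absolute
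constant $\varepsilon$. If $q_0>1$, then $d=D$ and $d-\Tr PS\leq CD^2/t$. So in
every case $\Tr PS^q\geq D/3$ for $1\leq q\leq q_0$. Choose
$q=\min(q_0,\lfloor\pi/|s|\rfloor)$. Then $q^2D/t\leq1$ and
$|e^{\ii qs}-1|\geq c\min(1,|s|\sqrt{t/D})$. Since $tD\geq2n$, inequality
\eqref{eq:comm} implies \eqref{eq:goal}.
\end{proof}

Let $Y=(|\lambda|-n)/\alpha$. For real $u$, tilting $\Q_t$ by $e^{uY}$ produces
$\Q_{t_u}$ with $t_u=te^{u/(2\alpha)}$. The second derivative of
$\log\E_te^{uY}$ is therefore $\Var_{t_u}|\lambda|/\alpha^2$. By
\eqref{eq:meanvar} and \eqref{eq:local} it tends to $1$, locally uniformly in
$u$. Together with Lemma \ref{lem:coeff} this gives
\begin{equation}
\label{eq:Y}
\log\E_te^{uY}=u\,\E_tY+u^2/2+o(1),\qquad\E_tY=O(D/\sqrt n)=O(1).
\end{equation}

\begin{lemma}
\label{lem:cond}
Let $n\to\infty$, and let $\varphi=\varphi_n$ satisfy $|\varphi|\leq1$ and
$\cE(\varphi)=O(1)$. Suppose that there is a constant $\Lambda$ such that
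$\E_t[e^{\ii uY}(\prod_i\varphi(h_i)-\Lambda)]\to0$ for every real $u$. Then
the expectation of $\prod_i\varphi(h_i)$ under $\PP_{n,d}$ tends to $\Lambda$.
\end{lemma}

\begin{proof}
For a bounded random variable $X$, Fourier inversion gives
\[
\alpha\,\E_t\big[X\mathbf 1_{|\lambda|=n}\big]
=\frac1{2\pi}\int_{-\pi\alpha}^{\pi\alpha}\E_t[e^{\ii uY}X]\,du.
\]
Take $X=1$ or $X=\prod\varphi(h_i)-\Lambda$. By Lemma \ref{lem:char} the
integrand is $O(e^{-c|u|}+e^{-cD})$, and $\alpha e^{-cD}\to0$. So we may pass
to the limit under the integral. For the second choice of $X$ the limit is $0$.
For $X=1$, along any subsequence on which $\E_tY$ converges, say to $a$, the
limit is $e^{-a^2/2}/\sqrt{2\pi}>0$ by \eqref{eq:Y}. The ratio of the two
quantities therefore tends to $0$.
\end{proof}

\subsection{A bound on the number of permutations}
From now on $\nu=n/d$ and $\eta=d^2/\sqrt n$, so that $\eta^2=d^3/\nu$. On the
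hyperplane $\sum u_i=0$ we use the measure $du=du_1\cdots du_{d-1}$. Let $I_d$
be the integral of $\Delta(u)^2e^{-|u|^2}$ over the chamber
$u_1\geq\dots\geq u_d$ of this hyperplane. The next lemma is a one-sided form
of Regev's formula \cite{Reg81}, uniform in $d$.

\begin{lemma}
\label{lem:count}
If $\eta$ is smaller than an absolute constant, then
\[
\sum_{|\lambda|=n}\frac{\Delta(h)^2}{\prod_ih_i!^2}\leq
\big(1+O(d^2/n)\big)\,(2\pi)^{-d}e^{2n}\nu^{-2n-(d^2+1)/2}I_d.
\]
\end{lemma}

\begin{proof}
Here $t$ is again a free parameter. For fixed $d$ and $t\to\infty$, Laplace's
method in \eqref{eq:gessel} gives
\[
Z(t)\sim Z_0(t):=(2\pi)^{-d}\sqrt{\pi d}\,I_d\,e^{dt}(t/2)^{-d^2/2}.
\]
For $t\geq\nu$ and $k<d$, inequality \eqref{eq:vlow} gives
$v_kv_{k+1}\geq t-k-\frac12-C/t$. Hence
\[
(\log Z)'(t)=\frac{2\,\E_t|\lambda|}{t}\geq d-\frac{d^2}{2t}-\frac{Cd}{t^2}
=(\log Z_0)'(t)-\frac{Cd}{t^2}.
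\]
Integrating from $t$ to $\infty$ we get $Z(t)\leq Z_0(t)e^{Cd/t}$ for
$t\geq\nu$.

By \eqref{eq:gessel}, $|Z(t)|\leq Z(\re t)$ for complex $t$, a bound also used
in \cite{Xia26}. By Cauchy's formula, $\nu^{2n}$ times the sum in the lemma is
thus at most $\frac1{2\pi}\int_{-\pi}^\pi Z(2\nu\cos\frac s2)\,ds$. Put
$\gamma=\max(\cos\frac s2,\frac12)$. Since $Z$ is increasing on $[0,\infty)$
and $-\log\gamma\leq2(1-\gamma)$, the integrand is at most
$Z_0(2\nu)e^{Cd/\nu}e^{-(2n-d^2)(1-\gamma)}$. Finally,
\[
\frac1{2\pi}\int_{-\pi}^\pi e^{-(2n-d^2)(1-\gamma)}\,ds=\frac{1+O(d^2/n)}{\sqrt{\pi n}}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{theo:main}\textup{(b)}]
We may assume that $\eta$ is small. The vector $u=\sqrt{\nu/2}\,x$ has, on the
chamber, the density
\[
p(u)=I_d^{-1}\nu^{-(d^2-1)/2}\Delta(u)^2e^{-|u|^2/\nu}.
\]
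The standard GUE moments give $\E|u|^2=\nu(d^2-1)/2$ and
$\E\sum u_i^4=O(\nu^2d^3)$. The Hessian of $-\log p$ is at least $2/\nu$ and
the chamber is convex, so the Brascamp--Lieb inequality \cite{BL76} gives
\begin{equation}
\label{eq:poincare}
\Var f(u)\leq\tfrac\nu2\,\E|\nabla f(u)|^2.
\end{equation}
As $\sum u_i^3$ is centered, it follows that
$\E|\sum u_i^3|=O(\nu^{3/2}d^{3/2})$.

Let $g=\nabla\log p$, that is, $g_i=2\sum_{j\neq i}(u_i-u_j)^{-1}-2u_i/\nu$.
Both $p$ and $\nabla p$ vanish on the walls of the chamber. Integration by
parts therefore gives, for a fixed vector $w$ with $\sum w_i=0$,
\begin{equation}
\label{eq:fisher}
\E(w\cdot g)^2=\frac{2|w|^2}{\nu}+2\,\E\sum_{i<j}\frac{(w_i-w_j)^2}{(u_i-u_j)^2}.
\end{equation}
Let $\Gamma=\E\sum_{i<j}(u_i-u_j)^{-2}$, which is finite. Summing
\eqref{eq:fisher} over an orthonormal basis gives
$\E|g|^2=2(d-1)/\nu+4\Gamma$. Expanding the square instead, the terms with
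three distinct indices cancel, and
$\E|g|^2=8\Gamma-4d(d-1)/\nu+2(d^2-1)/\nu$. Hence $\Gamma=d(d-1)/(2\nu)$ and
$\E|g|^2\leq2d^2/\nu$. By convexity of $s\mapsto s^{-2}$,
\[
\Sigma:=\sum_{i<j}\frac{(j-i)^2}{(u_i-u_j)^2}
\leq\sum_{i\leq k<j}\frac{(u_k-u_{k+1})^{-2}}{j-i}
\leq d\sum_k(u_k-u_{k+1})^{-2},
\]
so $\E\Sigma\leq\eta^2$. By Markov's inequality the event
$\cG=\{\Sigma\leq\frac1{36},\ \max|u_i|\leq\frac\nu4\}$ has probability
$1-O(\eta^2)$.

Write $\widehat\lambda_i=\nu+u_i+\zeta_i$, where $|\zeta_i|<1$ and
$\sum\zeta_i=0$. Put $\rho_i=\frac{d+1}2-i$ and $\varepsilon=\rho+\zeta$. By
\eqref{eq:fisher} with $w=\rho$,
\begin{equation}
\label{eq:score}
\E|\varepsilon\cdot g|\leq\E|\rho\cdot g|+\sqrt d\,\E|g|=O(\eta).
\end{equation}
On $\cG$ the vector $\widehat\lambda$ is a Young diagram, with
$h_i=\nu+\frac{d-1}2+u_i+\varepsilon_i$. Since
$|\varepsilon_i-\varepsilon_j|\leq3(j-i)\leq\frac12(u_i-u_j)$ for $i<j$,
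\[
\log\Delta(h)^2=\log\Delta(u)^2
+2\sum_{i<j}\frac{\varepsilon_i-\varepsilon_j}{u_i-u_j}+O(\Sigma).
\]
Put $w_i=h_i-\nu=u_i+O(d)$, so that $|w_i|\leq\nu/2$ on $\cG$. Stirling's
formula gives
\[
\log h_i!=\tfrac12\log(2\pi\nu)+h_i\log\nu-\nu+\frac{w_i^2}{2\nu}-\frac{w_i^3}{6\nu^2}
+O\Big(\frac{1+|w_i|}{\nu}+\frac{w_i^4}{\nu^3}\Big).
\]
We have $\sum w_i^2=|u|^2+2u\cdot\varepsilon+O(d^3)$ and
$\sum w_i^3=\sum u_i^3+O(d|u|^2+d^4)$. With the moment bounds above, this
yields
\[
2\sum_i\log h_i!=d\log2\pi+(2n+d^2)\log\nu-2n+\frac{|u|^2+2u\cdot\varepsilon}{\nu}+\cR,
\]
where $\E[|\cR|\mathbf 1_\cG]=O(\eta)$. Let
$q(u)=\PP_{n,d}([(\nu+u_i)_i])$. Combining these expansions with Lemma
\ref{lem:count}, we get on $\cG$
\[
\log\frac{p(u)}{q(u)}\leq-\varepsilon\cdot g+\cR+O(\Sigma+d^2/n).
\]
The fibers of the rounding map have volume $1$, so $q$ is a probability density
on the hyperplane. Rounding sends $q$ to the law of $\lambda$, and $p$ to the
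law of $\widehat\lambda$. By \eqref{eq:score}, the total variation distance is
therefore at most
\[
\E\Big(1-\frac{q(u)}{p(u)}\Big)_+\leq\PP(\cG^c)
+\E\Big[\Big(\log\frac{p(u)}{q(u)}\Big)_+\mathbf 1_\cG\Big]=O(\eta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}\textup{(a)}]
Take any sequence $d=d(n)$. After passing to a subsequence, $d$ is constant or
tends to infinity, and either $d<n^{1/5}$ throughout or $d\geq n^{1/5}$
throughout. The vector $(d^{1/6}(x_i-2\sqrt d))_{i\leq r}$ then has a limit law
with a continuous distribution function. It suffices to show that
$((\lambda_i-\mu)/\sigma)_{i\leq r}$ has the same limit law, since convergence
to a continuous distribution function is uniform.

If $d<n^{1/5}$, the bound just proved gives a coupling with
$\lambda=\widehat\lambda$ with probability tending to one. The claim follows,
because by \eqref{eq:smalld}
\[
\frac{\widehat\lambda_i-\mu}{\sigma}=(1+o(1))\,d^{1/6}(x_i-2\sqrt d)+O(d^{5/3}/\sqrt n).
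\]

Let $d\geq n^{1/5}$. We may assume $d\leq n$, since replacing $d>n$ by $n$
changes neither the law of the diagram nor $\mu$ and $\sigma$. Take $t$ from
\eqref{eq:t}. Fix $s_1,\dots,s_r\in\R$ and $z_1,\dots,z_r\in(0,1]$, and let
$\varphi(h)$ be the product of those $z_j$ for which $\xi(h)>s_j$. Then
$\prod_i\varphi(h_i)=\prod_jz_j^{N(s_j)}$. Let $\Lambda$ be the expectation of
this product for the Airy process. By \eqref{eq:energy} and Lemma
\ref{lem:edge}, $\cE(\varphi)=O(1)$.

For fixed real $u$ we have $t_u-t=O(\sqrt{t/D})=O(\sigma/L)$. Since
$0\leq\partial\omega(d)/\partial t\leq1$, replacing $t$ by $t_u$ changes
$\omega(d)$ by $o(\sigma)$; it also multiplies $\sigma$ by $1+o(1)$. Lemma
\ref{lem:edge}, applied to $(t_u,d)$, thus gives
$\E_{t_u}\prod\varphi(h_i)\to\Lambda$. By \eqref{eq:Y},
\[
\E_t\Big[e^{uY}\Big(\prod_i\varphi(h_i)-\Lambda\Big)\Big]
=\E_t[e^{uY}]\Big(\E_{t_u}\prod_i\varphi(h_i)-\Lambda\Big)\longrightarrow0.
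\]
The left-hand sides are entire functions of $u$, locally bounded uniformly in
$n$. By Vitali's theorem they tend to $0$ on the imaginary axis as well. Lemma
\ref{lem:cond} now shows that under $\PP_{n,d}$ the generating function of
$(N(s_1),\dots,N(s_r))$ converges to that of the Airy process, and hence so
does its law. The event $\xi(h_i)\leq s_i$ is the event $N(s_i)<i$. Finally,
$\xi(h_i)=(\lambda_i-i-\mu)/\sigma$ by \eqref{eq:match}, and
$\sigma\to\infty$.
\end{proof}

\begin{proof}[Proof of the remaining claims of Theorem \ref{theo:main}\textup{(b)}]
Suppose that $\eta$ is bounded away from $0$ along a subsequence. We show that
the distance is bounded away from $0$ for large $n$, and that it tends to $1$
if $\eta\to\infty$. It suffices to treat three ranges of $d$ separately.

If $d\geq\sqrt n$, then $x_d/\sqrt d\to-2$ in probability. So
$\widehat\lambda_d<0$ with probability tending to one, whereas
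$\lambda_d\geq0$.

If $n^{1/3}\leq d\leq\sqrt n$, then $n/d+\sqrt{2n}-\mu\geq d/14$. By part (a),
$\lambda_1$ fluctuates around $\mu$ on the scale $\sqrt n\,d^{-2/3}=o(d)$, and
$\widehat\lambda_1$ fluctuates around $n/d+\sqrt{2n}$ on the same scale. The
distance again tends to $1$.

Let $cn^{1/4}\leq d\leq n^{1/3}$, and take $t$ from \eqref{eq:t}. Put
$b=\nu+\frac{d-1}2$ and
\[
T(\lambda)=\alpha^{-3}\sum_i(h_i-b)^3=\alpha^{-3}\sum_i(\lambda_i-\nu+\rho_i)^3.
\]
By \eqref{eq:ab} and \eqref{eq:v}, for $k\leq2d$ we have
$a_k^2=\frac t4(k+O(1))$ and $\beta_k:=b_k-b=\frac k2-\frac d4+O(1)$. Therefore
\begin{align*}
\alpha^3\E_tT=\Tr P(J-b)^3
&=\sum_{k<d}\big(\beta_k^3+a_k^2(2\beta_k+\beta_{k-1})+a_{k+1}^2(2\beta_k+\beta_{k+1})\big)\\
&=\frac{td^3}{16}+O(td^2+d^4),
\end{align*}
and $\tau:=\E_tT\sim\eta/\sqrt8$.

We use the following theorem of Breuer and Duits \cite[Corollary 2.2]{BD17}.
Consider orthogonal polynomial ensembles with $d\to\infty$ particles. Suppose
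that, at every fixed distance from position $d$, the diagonal entries of the
Jacobi matrix tend to $0$ and the off-diagonal entries tend to $1$. Then the
centered linear statistic of a real polynomial $f$ converges to a centered
Gaussian with variance $\sum_{j\geq1}j\hat f_j^2$, where
$f(z+z^{-1})=\sum_j\hat f_jz^j$.

The hypothesis holds for $(J-b)/\alpha$. The linear statistics of $s$ and of
$f(s)=s^3-3s$ are $Y$ and $T-3Y$, and $\E_tY\to0$ by \eqref{eq:Y}. Applying the
theorem to their linear combinations, we see that under $\Q_t$ the pair
$(Y,\,T-3Y-\tau)$ converges to independent centered Gaussians with variances
$1$ and $3$. Moreover $\Var_t(T-3Y)=\|(1-P)f((J-b)/\alpha)P\|_2^2=O(1)$,
because only a bounded number of entries near position $d$ contribute. By
\eqref{eq:energy}, Lemma \ref{lem:cond} applies to
$\varphi(h)=\exp\big(\ii a(f(\frac{h-b}{\alpha})-\frac\tau d)\big)$ for each
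real $a$. Since $Y=0$ under $\PP_{n,d}$, we conclude that $T(\lambda)-\tau$
converges to a centered Gaussian variable $\mathcal N$ with variance $3$. Thus
\[
\PP\big(T(\lambda)>\tau/2\big)=\PP(\mathcal N>-\tau/2)+o(1).
\]

On the matrix side, let $u=\sqrt{\nu/2}\,x$ and
$T_0=\alpha^{-3}\sum(u_i+\rho_i)^3$. The symmetry $u_i\mapsto-u_{d+1-i}$ shows
that $T_0$ has a symmetric law, and \eqref{eq:poincare} gives $\Var T_0=O(1)$.
Also $\E|T(\widehat\lambda)-T_0|=O(\alpha^{-3}(\nu d^2+d^3))=O(d/\sqrt n)$,
which tends to $0$. Hence
\[
\PP\big(T(\widehat\lambda)>\tau/2\big)\leq\PP(T_0>\tau/4)+o(1)
\leq\min\big(\tfrac12,C\tau^{-2}\big)+o(1).
\]
The difference of the two probabilities stays away from $0$ because $\tau$
does, and it tends to $1$ if $\eta\to\infty$.
\end{proof}

\end{document}
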